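\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\q}[1]{\textnormal{`$#1$'}}
\newcommand{\tr}[3]{\{#1\}\,#2\,\{#3\}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\rn}[1]{\textnormal{(\textsc{#1})}}
\newcommand{\emp}{\mathit{emp}}
\newcommand{\true}{\mathit{true}}
\newcommand{\false}{\mathit{false}}
\newcommand{\code}{\mathit{code}}
\newcommand{\Heap}{\mathit{Heap}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\WP}{\mathit{wp}}
\newcommand{\Gen}{\mathit{Gen}}
\newcommand{\Cl}{\mathit{Cl}}
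\newcommand{\Rep}{\mathit{Rep}}
\newcommand{\Sat}{\mathit{Sat}}
\newcommand{\Conf}{\mathit{Conf}}
\newcommand{\UU}{\mathbb U}
\newcommand{\imp}{\Rightarrow}
\newcommand{\eqv}{\Leftrightarrow}
\allowdisplaybreaks

\title{Relative Completeness of Nested Hoare Triples\\ for Higher-order Store}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nested Hoare triples let separation logic describe stored code by its
behaviour. Schwinghammer, Birkedal, Reus and Yang proved that they can be
combined soundly with recursive assertions and a deep frame rule. We
strengthen this to soundness and relative completeness.

Once triples are treated as pure assertions and two axioms distinguish code
from integers, their rules derive every valid \emph{behavioural judgement}.
Such judgements specify programs that call unknown code, using triples nested
to any depth, recursive assertions and invariant extension. The oracle
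supplies only entailments about integers and heaps. Validity refers to a
transfinitely indexed model that needs no recursive equation for its worlds.
We also show that first-order arithmetic is too weak an oracle, and that
completeness does not extend to arbitrary assertions.
\end{abstract}

\section{Introduction}

A program that keeps code in the heap can call procedures it has never seen,
replace them while they run, and recurse without a recursive declaration. To
verify it modularly, one has to describe stored code by what it does.
Schwinghammer, Birkedal, Reus and Yang~\cite{SBRY} achieve this by admitting
Hoare triples into the assertions of separation logic. Their main result is
the soundness of a logic with nested triples, recursive assertions, a rule
for running stored code, and a deep frame rule. The worlds of their Kripke
model solve a recursive equation in ultrametric spaces, as do those of the
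step-indexed approach in~\cite{BRSSTY}.

Soundness does not tell us whether the rules suffice, and even asking this
takes some care. Cook's notion of completeness~\cite{Cook} grants all valid
implications between assertions. Here that would be vacuous, since
$\true\imp\tr PeQ$ is one of them. The completeness theorems of Honda, Berger
and Yoshida~\cite{HBY,YHB} do rely on valid implications between assertions
that describe higher-order behaviour. Recent theorems for
Iris~\cite{Hostert,ZGT} start from an operational property, namely safety of a
closed program or linearizability. We want a theorem in which the
specification is itself higher-order and recursive, the stored code is
unknown, and the oracle knows nothing about triples. We are not aware of an
earlier theorem of this kind for higher-order store.

Our contributions are:
\begin{enumerate}
\item a soundness proof for a slight extension of the logic of~\cite{SBRY},
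in a model whose worlds are plain heap predicates (Theorem~\ref{thm:sound});
\item the completeness of this logic for behavioural judgements, which include
entailments between recursive specifications of unknown code
(Theorem~\ref{thm:main});
\item the exact complexity of these judgements, and counterexamples to several
stronger forms of the theorem (Section~\ref{sec:limits}).
\end{enumerate}
Along the way we confirm the conjecture of~\cite{SBRY} that the rule \rn{In}
is inconsistent. Completeness is proved for our model, in which unknown code
may be foreign to the programming language. We do not claim it for the
domain-theoretic model of~\cite{SBRY}.

\paragraph{Outline}
Sections~\ref{sec:syntax} and~\ref{sec:rules} fix the language and the logic.
Section~\ref{sec:sem} constructs the model, and Section~\ref{sec:compl} proves
completeness. Section~\ref{sec:limits} examines the scope of the theorem.
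Related work is discussed in the conclusion.

\section{Programs, Assertions and Behavioural Judgements}\label{sec:syntax}

\subsection{Programming language}
We use the language of~\cite{SBRY}, together with countably many
\emph{foreign names} $f$ for externally supplied procedures:
\begin{align*}
e &::= n \mid x \mid \mathit{op}(e,\dots,e) \mid \q C\\
C &::= \kw{skip}\mid C;C \mid \kw{if}\ e{=}e\ \kw{then}\ C\ \kw{else}\ C
 \mid [e]{:=}e \mid \kw{let}\ x{=}[e]\ \kw{in}\ C\\
 &\quad\ \mid \kw{let}\ x{=}\kw{new}(e,\dots,e)\ \kw{in}\ C
 \mid \kw{free}\ e\mid \kw{eval}\,[e]\mid f .
\end{align*}
A \emph{program} is an expression or command without foreign names. Operators
are total functions on $\mathbb Z$ and read a quote as $0$. We identify
expressions up to renaming of bound variables and evaluation of closed
operator applications. A closed expression is then a \emph{value}: an integer
or a quote. A \emph{heap} is a finite map from positive integers to values,
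and $h\cdot h'$ denotes the union of disjoint heaps.

A closed command $C$ other than a foreign name either \emph{faults} on $h$ or
has a set $\nxt(C,h)$ of successors. A successor consists of a list of
commands still to be run and a heap.
\[
\begin{array}{ll}
C & \text{successors on } h\\ \hline
\kw{skip} & (\varepsilon,h)\\
D_1;D_2 & (D_1\,D_2,\,h)\\
\kw{if}\ v{=}v'\ \kw{then}\ D_1\ \kw{else}\ D_2 &
 (D_1,h)\text{ for equal integers, }(D_2,h)\text{ for distinct integers}\\
{[\ell]}{:=}v & (\varepsilon,h[\ell\mapsto v])\\
\kw{let}\ x{=}[\ell]\ \kw{in}\ D & (D[h(\ell)/x],h)\\
\kw{let}\ x{=}\kw{new}(v_0,\dots,v_m)\ \kw{in}\ D &
 (D[\ell/x],\,h\cdot\{\ell{+}j\mapsto v_j\}_{j\le m})
 \text{ for each fresh block}\\
\kw{free}\ \ell & (\varepsilon,h\setminus\ell)\\
\kw{eval}\,[\ell] & (D,h)\text{ where }h(\ell)=\q D
\end{array}
\]
A fault occurs when the accessed $\ell$ is outside $\mathrm{dom}\,h$, or when
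$\kw{eval}$ finds an integer. A test involving a quote has no successors, and
so diverges. Unlike in~\cite{SBRY}, allocation is nondeterministic.

\subsection{Assertions}
Assertions are built from $\true$, $\false$, $\emp$, $e=e'$ and $e\mapsto e'$
by the first-order connectives, by $*$, and by the forms
\[
\tr PeQ,\qquad P\otimes R,\qquad X(\vec e),\qquad (\mu X(\vec x).P)(\vec e).
\]
Informally, $P\otimes R$ adds the invariant $R$ to all triples in $P$. The
body of a $\mu$ must be \emph{contractive} in $X$: each free occurrence of $X$
lies inside a triple or inside the right argument of some $\otimes$. We write
$P\circ R$ for $(P\otimes R)*R$, and $e\mapsto R[\_]$ for
$\exists k.\,e\mapsto k\wedge R[k]$. The \emph{pure} assertions $\phi$ are
generated from $\true$, $\false$, equations and arbitrary triples by the
first-order connectives, $\phi\otimes R$ and $(\mu X(\vec x).\phi)(\vec e)$.

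The variables $x,k$ range over values. For convenience there is a second sort
of variables $i,j$, ranging over integers. \emph{Terms} $t$ are built from
these, numerals and operators, and integer quantifiers are instantiated with
terms. We put $\code(e)\equiv\neg\exists i.\,e=i$.

As in any relative completeness theorem, the data language must be expressive.
We provide an operator for each function on $\mathbb Z$ that is definable in
second-order arithmetic. Every definable relation is then expressed by a
\emph{guard} $\theta$, that is, an equation $t=1$ in which $t$ takes only the
values $0$ and $1$.

\subsection{Behavioural judgements}
Let $t$ code a finite set of integers, and let $\phi[\_]$ be pure, possibly
with $i$ free. The abbreviation
\[
\langle i\in t\mapsto\phi[\_]\rangle\ \equiv\
\bigl(\forall i.\ i\in t\imp\exists k.\,(i\mapsto k*\true)\wedge\phi[k]\bigr)
\wedge\bigl(\forall i,k.\ (i\mapsto k*\true)\imp i\in t\bigr)
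\]
says that the heap has domain $t$ and that the content of each cell $i$
satisfies $\phi$.

\begin{definition}[Behavioural judgement]
\emph{Behavioural assertions} $A,B$ and \emph{specifications} $S$ are given by
\begin{align*}
A &::= \langle i\in t\mapsto \_=t'\rangle \mid \langle i\in t\mapsto S\rangle
 \mid \theta\wedge A\mid A\vee A\mid \exists i.A\mid A*A\\
 &\quad\ \mid A\otimes A\mid X(\vec t\,)\mid(\mu X(\vec\imath\,).A)(\vec t\,)\\
S &::= \tr A\_A\mid S\wedge S\mid\forall i.S\mid S\otimes A .
\end{align*}
We write $S[e]$ for $S$ with its outermost holes filled by $e$. A
\emph{behavioural judgement} is an assertion
\[
J\ \equiv\ S_1[x_1]\wedge\dots\wedge S_m[x_m]\imp S[e]\qquad(m\ge0)
\]
without free relation variables, where $e$ is a program whose free value
variables are among the distinct variables $x_1,\dots,x_m$. Integer variables
may occur free anywhere in $J$.
\end{definition}

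The essential restriction is that assertions describe code only through
specifications. They neither quote code nor compare it. The assertions $\emp$,
$\false$, $t\mapsto t'$ and $t\mapsto S$ have evident behavioural forms, and
$t\mapsto\_$ has the form
$(\exists i.\,t\mapsto i)\vee t\mapsto\tr\false\_\false$. We use them as
abbreviations.

\begin{example}\label{ex:it}
Every triple $\tr A{\q C}B$ about a closed program is a behavioural judgement,
and so is every entailment $S_1[x]\imp S[x]$. This covers the iterator
of~\cite{SBRY}, which recurses through the store and is specified with
\[
\mu X.\ \mathit{it}\mapsto
\tr{c\mapsto\_*p\mapsto\tr\emp\_\emp*X}{\_}{c\mapsto0*p\mapsto\tr\emp\_\emp*X},
\]
and also its extensions by behavioural invariants. A table of handlers of
unbounded length is described by
$\exists j.\,\langle i\in[2,j]\mapsto\tr{1\mapsto\_}\_{1\mapsto i}\rangle$.
\end{example}

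\section{Proof Rules}\label{sec:rules}

\subsection{Rules for higher-order store}
We take the following from~\cite{SBRY}:
\begin{itemize}
\item intuitionistic first-order logic with equality, and the laws making $*$
a monotone commutative monoid with unit $\emp$ and zero $\false$;
\item the unfolding axiom
$(\mu X(\vec x).P)(\vec e)\eqv P[X:=\mu X(\vec x).P,\ \vec x:=\vec e]$;
\item the distribution axioms, by which $-\otimes R$ fixes $\true$, $\false$,
$\emp$, $=$ and $\mapsto$, commutes with $*$ and the first-order connectives,
and satisfies
\[
\tr PeQ\otimes R\eqv\tr{P\circ R}e{Q\circ R},\qquad
(P\otimes R')\otimes R\eqv P\otimes(R'\circ R);
\]
\item the rules of Figure~\ref{fig:rules}, where \rn{New} is stated for blocks
and \rn{RUnique} for relations.
\end{itemize}

\begin{figure}[t]
\hrule\small
\begin{gather*}
\rn{Skip}\ \tr P{\q{\kw{skip}}}P\qquad
\rn{Seq}\ \frac{\tr P{\q C}R\quad\tr R{\q D}Q}{\tr P{\q{C;D}}Q}\\[1ex]
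\rn{Update}\ \tr{e\mapsto\_*P}{\q{[e]{:=}e_0}}{e\mapsto e_0*P}\qquad
\rn{Free}\ \tr{e\mapsto\_*P}{\q{\kw{free}\ e}}P\\[1ex]
\rn{If}\ \frac{\tr{P\wedge e_0=e_1}{\q C}Q\quad\tr{P\wedge e_0\neq e_1}{\q D}Q}
 {\tr P{\q{\kw{if}\ e_0{=}e_1\ \kw{then}\ C\ \kw{else}\ D}}Q}\\[1ex]
\rn{Deref}\ \frac{\tr{P*e\mapsto x}{\q C}Q}
 {\tr{\exists x.\,P*e\mapsto x}{\q{\kw{let}\ x{=}[e]\ \kw{in}\ C}}Q}
 \quad x\notin\mathit{fv}(e,Q)\\[1ex]
\rn{New}\ \frac{\tr{P*x\mapsto e_0*\dots*x{+}m\mapsto e_m}{\q C}Q}
 {\tr P{\q{\kw{let}\ x{=}\kw{new}(\vec e)\ \kw{in}\ C}}Q}
 \quad x\notin\mathit{fv}(P,\vec e,Q)\\[1ex]
\rn{Eval}\ \frac{R[k]\imp\tr{P*e\mapsto R[\_]}kQ}
 {\tr{P*e\mapsto R[\_]}{\q{\kw{eval}\,[e]}}Q}\quad k\text{ fresh}\qquad
\rn{Conseq}\ \frac{P'\imp P\quad Q\imp Q'}{\tr PeQ\imp\tr{P'}e{Q'}}\\[1ex]
\rn{Disj}\ \tr PeQ\wedge\tr{P'}e{Q'}\imp\tr{P\vee P'}e{Q\vee Q'}\\[1ex]
\rn{ExistAux}\ (\forall x.\tr PeQ)\imp\tr{\exists x.P}e{\exists x.Q}
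 \quad x\notin\mathit{fv}(e),\text{ of either sort}\\[1ex]
\rn{Invariance}\ \tr PeQ\imp\tr{P\wedge\phi}e{Q\wedge\phi}\qquad
\rn{Out}\ \frac{\tr{\phi\wedge P}eQ}{\phi\imp\tr PeQ}\\[1ex]
\rn{$*$-Frame}\ \tr PeQ\imp\tr{P*R}e{Q*R}\qquad
\rn{$\otimes$-Frame}\ \frac{P}{P\otimes R}\\[1ex]
\rn{RUnique}\ \frac{R(\vec x)\eqv P[X:=R]\qquad R'(\vec x)\eqv P[X:=R']}
 {R(\vec x)\eqv R'(\vec x)}\quad P\text{ contractive in }X
\end{gather*}
\hrule
\caption{Proof rules. Premises are theorems, and $\phi$ is pure.}
\label{fig:rules}
\end{figure}

We extend this system in two respects. First, triples count as pure, so
\rn{Invariance} applies to them. This fails in the model of~\cite{SBRY}, and
it makes the rule \rn{UpdateInv} of that paper unnecessary. Second, we add two
axioms that distinguish code from integers:
\begin{gather*}
\rn{Code}\quad \code(e)\eqv\tr\false e\false\\
\rn{IfCode}\quad\tr{\code(e_0)\vee\code(e_1)}
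 {\q{\kw{if}\ e_0{=}e_1\ \kw{then}\ C\ \kw{else}\ D}}\false .
\end{gather*}

\subsection{The oracle}
A formula is \emph{flat} if it contains no quote, triple, $\otimes$, $\mu$ or
relation variable. \emph{Positive} formulas are built from flat formulas and
placeholders $Y(\vec e)$, with $\vec e$ quote-free, by
$\wedge,\vee,*,\exists,\forall$ and implications with a flat antecedent.

\begin{quote}
\rn{Base}\quad Let $M,M'$ be positive. Suppose that $M$ entails $M'$ in the
ordinary two-valued heap semantics, for every reading of the placeholders as
heap-independent relations on values. Then $M\imp M'$, with pure assertions
substituted for the placeholders, is an axiom.
\end{quote}

The side condition is a statement of second-order arithmetic. The oracle sees
a triple only as an uninterpreted atom. We write $\vdash P$ for derivability
in the resulting system.

\subsection{Derived rules}
Provably equivalent assertions can be exchanged under the first-order
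connectives, under $*$ and inside triples. By \rn{$\otimes$-Frame} and
distribution they can also be exchanged to the left of $\otimes$. We use such
steps, \rn{Conseq}, and routine instances of \rn{Base} without comment.

\begin{lemma}[Guards]\label{lem:guard}
We have $\vdash\tr PeQ\imp\code(e)$, and for each guard $\theta$,
\[
\vdash\ \tr{\theta\wedge P}eQ\ \eqv\ \code(e)\wedge(\theta\imp\tr PeQ).
\]
\end{lemma}
\begin{proof}
The first claim follows from \rn{Invariance} with $\phi=\false$ and \rn{Code}.
Let $\theta$ be $t=1$. Argue by cases on $t=1\vee t=0$, replacing the $t$ of
the guard by its value. If $t=1$, both sides are equivalent to $\tr PeQ$. If
$t=0$, both are equivalent to $\code(e)$.
\end{proof}

The logic has no later modality, but a form of L\"ob induction~\cite{AMRV} is
derivable.

\begin{lemma}[Induction]\label{lem:lob}
Let $F[X]$ be contractive in $X$, and let $X$ not be free in $\Phi$. If
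$\vdash F[\true]$ and $\vdash F[\Phi]\imp\Phi$, then $\vdash\Phi$.
\end{lemma}
\begin{proof}
Both $\Phi$ and $\true$ provably solve $X\eqv\Phi\vee F[X]$. Apply
\rn{RUnique}.
\end{proof}

It would be convenient to have the converse \rn{In} of \rn{Out}. This rule
fails in the model of~\cite{SBRY}, and Section~5 of that paper conjectures
that it is inconsistent. The argument given there needs only one further step.

\begin{prop}
With \rn{In}, first-order logic, unfolding and \rn{Conseq}, one can derive
$\tr\true{\q{\kw{skip}}}\false$.
\end{prop}
\begin{proof}
Let $R\equiv\mu X.\tr X{\q{\kw{skip}}}\false$ and
$\phi\equiv\tr R{\q{\kw{skip}}}\false$, so that $R\eqv\phi$. As
in~\cite{SBRY}, apply \rn{In} to $\phi\imp\phi$ to get
$\tr{\phi\wedge R}{\q{\kw{skip}}}\false$, and hence $\phi$. Now $R$ is a
theorem, and therefore so is $\true\imp R$. Apply \rn{Conseq} to $\phi$.
\end{proof}

\section{Semantics without Recursive Worlds}\label{sec:sem}

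\subsection{Overview}
A world $w$ of~\cite{SBRY} is itself a world-dependent predicate. However, a
triple consults $w$ only through its pre- and postcondition and through one
heap predicate, written $\iota^{-1}(w)(\emp)$ there. Extending $w$ by an
invariant $r$ adds the separating conjunct $r(w)$ to this predicate. We
therefore take the heap predicate itself as the world.

Recursion is stratified by step indices~\cite{AM} below an ordinal
$\lambda\in\{\omega,\omega_1\}$. Soundness holds for both choices.
Completeness in general requires $\omega_1$.

\subsection{Semantics of commands}
Let $\UU$ be the set of decreasing families $p=(p_\alpha)_{\alpha<\lambda}$ of
sets of heaps. We call $p_\alpha$ \emph{level $\alpha$} of $p$, and regard a
set of heaps as a constant family. Unions, intersections and $*$ are taken
level by level. With
\[
(p\imp q)_\alpha=\{h\mid\forall\beta\le\alpha.\ h\in p_\beta\text{ implies }h\in q_\beta\},
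\]
$\UU$ is a complete Heyting algebra. Write $p\subseteq_\alpha q$ if
$p_\beta\subseteq q_\beta$ for all $\beta\le\alpha$.

A \emph{transformer} is a map $F:\UU\to\UU$ such that $q\subseteq_\alpha q'$
implies $F(q)_\alpha\subseteq F(q')_\alpha$. A \emph{library} $L$ assigns a
transformer $L_f$ to every foreign name. For $\lambda=\omega$, a library is
\emph{ordinary} if each $L_f$ has the form
\[
L_f(q)_n=\{h\mid n<\mathit{ft}_f(h)\text{ and }\mathit{out}_f(h)\subseteq q_n\}.
\]
Such an $f$ is a nondeterministic procedure. On $h$ it may return any heap in
$\mathit{out}_f(h)$, and it may fault after
$\mathit{ft}_f(h)\in\mathbb N\cup\{\infty\}$ steps. General libraries also
permit angelic choice.

Given $L$, let $\WP(f,q)=L_f(q)$. For other closed $C$, let
$h\in\WP(C,q)_\alpha$ if $C$ does not fault on $h$ and every
$(\vec D,h')\in\nxt(C,h)$ satisfies
\[
\begin{cases}
h'\in\WP(\vec D,q)_\beta\text{ for all }\beta<\alpha
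 &\text{if $C$ is an $\kw{eval}$,}\\
h'\in\WP(\vec D,q)_\alpha&\text{otherwise.}
\end{cases}
\]
Here $\WP(\varepsilon,q)=q$ and $\WP(D\vec D,q)=\WP(D,\WP(\vec D,q))$. Level
$\alpha$ involves only the levels $\le\alpha$ of $q$ and $L$. The definition
is thus a recursion on $\alpha$ and, within that, on the number of command
constructors outside expressions. The same induction shows that $\WP(C,-)$ is
a transformer.

\subsection{Semantics of assertions}
A \emph{world} is an element $I\in\UU$. A \emph{predicate} is a map
$p:\UU\to\UU$ such that level $\alpha$ of $p(I)$ depends only on the levels
$<\alpha$ of $I$. Fix an environment $\eta$ for the variables, and let $\rho$
assign value-indexed families of predicates to the relation variables. We
suppress both in the notation.

The flat atoms denote their usual sets of heaps, in every world. The
first-order connectives and $*$ are interpreted in $\UU$, world by world, and
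$X(\vec e)$ is interpreted by $\rho$. A recursive assertion denotes the unique
fixed point of its body. Invariant extension is given by
\[
\den{P\otimes R}I=\den P(\den RI*I).
\]
Finally, level $\alpha$ of $\den{\tr PeQ}I$ is $\Heap$ if the value of $e$ is
a quote $\q C$ and
\[
(\den PI*I*r)_\beta\subseteq\WP(C,\den QI*I*r)_\beta
\qquad\text{for all }\beta<\alpha\text{ and }r\in\UU.
\]
Otherwise that level is empty.

\begin{lemma}[Well-definedness]\label{lem:wd}
Each $\den P$ is a well-defined predicate. Its level $\alpha$ depends only on
the levels $<\alpha$ of $L$ and the levels $\le\alpha$ of $\rho$. If $P$ is
contractive in $X$, only the levels $<\alpha$ of $\rho(X)$ matter. If $P$ is
pure, each level is $\emptyset$ or $\Heap$.
\end{lemma}
\begin{proof}
We use induction on $P$. The operations of $\UU$ compute level $\alpha$ from
levels $\le\alpha$, and a triple computes it from levels $<\alpha$. Level
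$\alpha$ of $\den{P\otimes R}I$ uses only the levels $<\alpha$ of the world
$\den RI*I$, and hence only those of $\den RI$ and $I$.

For $\mu X(\vec x).P$, contractiveness says that level $\alpha$ of a fixed
point, at all arguments and worlds, is determined by its lower levels.
Transfinite recursion thus gives exactly one fixed point; at each stage, take
the levels not yet defined to be empty. The dependency claims for the fixed
point follow by induction on $\alpha$. The claim about purity is preserved by
each clause of the grammar of pure assertions.
\end{proof}

An assertion \emph{holds in $I$} if all levels of its denotation at $I$ are
$\Heap$, for all $\eta$ and $\rho$. It is \emph{valid} if it holds in every
world.

\subsection{Soundness}
\begin{theorem}[Soundness]\label{thm:sound}
For either $\lambda$ and every library, each derivable assertion is valid.
\end{theorem}
\begin{proof}
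The first-order rules and the laws of $*$ hold in $\UU$, and the
interpretation commutes with substitution. Unfolding and \rn{RUnique} express
existence and uniqueness of fixed points. For \rn{Base}, flat formulas denote
constant families. Level $\alpha$ of a positive formula is therefore its
two-valued meaning, with each placeholder read as level $\alpha$ of the
substituted pure assertion.

Rule \rn{$\otimes$-Frame} is sound because validity quantifies over all
worlds. For the distribution axioms put $I'=\den RI*I$. For every $P$,
\[
\den{P\circ R}I*I=\den PI'*\den RI*I=\den PI'*I' .
\]
Applied to a pre- and a postcondition, this gives the axiom for triples.
Applied to $R'$, it gives
\[
\den{P\otimes(R'\circ R)}I=\den P(\den{R'}I'*I')=\den{(P\otimes R')\otimes R}I.
\]
The other distribution axioms hold because the connectives are interpreted
world by world.

Rules \rn{Conseq}, \rn{Disj} and \rn{ExistAux} follow from monotonicity of
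$\WP$ and distributivity of $*$ over unions. For \rn{$*$-Frame}, replace $r$
by $\den RI*r$. Axiom \rn{Code} is immediate.

A pure $\phi$ that is true at some level is true at all lower levels. This
gives \rn{Out}. For \rn{Invariance}, suppose that
$(\den{P\wedge\phi}I*I*r)_\beta$ is inhabited. Then $\phi$ is true at level
$\beta$, so $\den QI*I*r\subseteq_\beta\den{Q\wedge\phi}I*I*r$. Now use that
$\WP(C,-)$ is a transformer.

As $\lambda$ is a limit ordinal, $\tr P{\q C}Q$ is valid exactly when
$\den PI*I*r\subseteq\WP(C,\den QI*I*r)$ at all levels, for all $I$, $r$ and
environments. Axiom \rn{IfCode} and the rules for commands other than
$\kw{eval}$ are now read off from the table defining $\nxt$, using
monotonicity for \rn{Seq}.

For \rn{Eval}, let $h\in(\den{P*e\mapsto R[\_]}I*I*r)_\alpha$, and let $v$ be
the content of cell $e$. By the premise, $\tr{P*e\mapsto R[\_]}vQ$ is true at
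level $\alpha$. In particular $v=\q D$ for some $D$. Since $h$ also satisfies
the precondition at each $\beta<\alpha$, it lies in
$\WP(D,\den QI*I*r)_\beta$ for all such $\beta$. This is the required
condition for $\kw{eval}\,[e]$ at level $\alpha$.
\end{proof}

\section{Completeness for Behavioural Judgements}\label{sec:compl}

The idea is to run the program on heaps in which unknown code is represented
by its specification. A \emph{certificate} records that all these runs
succeed. Validity in one particular library yields a certificate. A logical
relation, defined inside the assertion language, then turns the infinite
certificate into a finite derivation.

\subsection{Generic heaps and certificates}
Fix a behavioural judgement $J\equiv\bigwedge_jS_j[x_j]\imp S[e]$. The closed
specifications, assertions, values and heaps that occur in certificates are
understood to use only the finitely many operators of $J$. Choose a bijection
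$\sigma\mapsto f_\sigma$ from closed specifications to foreign names, and put
$\kappa_\sigma=\q{f_\sigma}$.

A closed specification has a nonempty set of \emph{clauses}:
\begin{align*}
\Cl(\tr A\_B)&=\{(A,B)\}, &
\Cl(\sigma\wedge\tau)&=\Cl(\sigma)\cup\Cl(\tau),\\
\Cl(\forall i.S')&=\textstyle\bigcup_n\Cl(S'[n/i]), &
\Cl(\sigma\otimes R)&=\{(A\circ R,B\circ R)\mid(A,B)\in\Cl(\sigma)\}.
\end{align*}
A closed behavioural assertion has a set of \emph{generic heaps}:
\begin{align*}
\Gen\langle i\in t\mapsto\_=t'\rangle&=\{\{n\mapsto t'[n/i]\}_{n\in t}\}, &
\Gen(A\vee B)&=\Gen(A)\cup\Gen(B),\\
\Gen\langle i\in t\mapsto S'\rangle&=\{\{n\mapsto\kappa_{S'[n/i]}\}_{n\in t}\}, &
\Gen(A*B)&=\Gen(A)*\Gen(B),\\
\Gen(A\otimes R)&=\{s\otimes R\mid s\in\Gen(A)\}, &
\Gen(\exists i.A)&=\textstyle\bigcup_n\Gen(A[n/i]).
\end{align*}
The two sets for $\langle\cdots\rangle$ are empty if $t$ has a non-positive
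member. The heap $s\otimes R$ arises from $s$ by replacing each
$\kappa_\sigma$ with $\kappa_{\sigma\otimes R}$. The set
$\Gen(\theta\wedge A)$ is $\Gen(A)$ if $\theta$ is true and empty otherwise. A
recursive assertion has the generic heaps of its unfolding.

This definition is well-founded. Every step reduces the number of constructors
that lie outside specifications and outside right arguments of $\otimes$. For
unfolding, this is a consequence of contractiveness.

A generic heap $s$ \emph{fits} a heap $h$ if
$\mathrm{dom}\,s\subseteq\mathrm{dom}\,h$, and $h$ agrees with $s$ on the
integer cells of $s$ and holds quotes in its other cells. Let $T$ be a
relation between quotes and closed specifications. Write $h\preceq_Ts$ if $s$
fits $h$, the domains are equal, and $(h(\ell),\sigma)\in T$ whenever
$s(\ell)=\kappa_\sigma$. Write $h\models_TA$ if $h\preceq_Ts$ for some
$s\in\Gen(A)$.

A \emph{continuation} $K=C_1\cdots C_n\,B$ is a list of closed commands,
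possibly empty, followed by a closed behavioural assertion.

\begin{definition}[Certificate]
A certificate consists of a relation $T$ as above and a set $G$ of pairs of a
continuation and a heap, subject to four conditions.
\begin{enumerate}
\item[(C1)] If $(\q C,\sigma)\in T$, $(A,B)\in\Cl(\sigma)$ and $s\in\Gen(A)$,
then $(C\,B,s)\in G$.
\item[(C2)] If $(B,s)\in G$, then $s\models_TB$.
\item[(C3)] If $(C\,K,s)\in G$ and $C$ is not a foreign name, then $C$ does
not fault on $s$, and $(\vec D\,K,s')\in G$ for all
$(\vec D,s')\in\nxt(C,s)$.
\item[(C4)] If $(f_\sigma K,s)\in G$, then there are $(A,B)\in\Cl(\sigma)$ and
a splitting $s=s_1\cdot s_2$ such that $s_1\models_TA$ and $(K,s')\in G$ for
all $s'\in\Gen(B)*\{s_2\}$.
\end{enumerate}
Assigning integers to the integer variables of $J$ turns $S_j$, $S$ and $e$
into $\sigma_j$, $\sigma$ and $e'$. The pair
$(e'[\kappa_{\sigma_1}/x_1,\dots,\kappa_{\sigma_m}/x_m],\sigma)$ is a
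\emph{generic instance} of $J$. We call $J$ \emph{certified} if the relation
$T$ of some certificate contains all its generic instances.
\end{definition}

Let $\mathcal S$ be the least set of closed specifications with two
properties. It contains all these $\sigma_j$ and $\sigma$. It also contains
$\tau$ whenever $\kappa_\tau$ occurs in $\Gen(A)\cup\Gen(B)$ for a clause
$(A,B)$ of one of its members.

\begin{definition}[Tightness]
$J$ is \emph{tight} if, for every $\sigma\in\mathcal S$ and every heap $h$,
\begin{enumerate}
\item[(i)] there is at most one $(A,B,s)$ with $(A,B)\in\Cl(\sigma)$,
$s\in\Gen(A)$ and $s$ fitting $h$;
\item[(ii)] for each $(A,B)\in\Cl(\sigma)$, only finitely many $s\in\Gen(B)$
fit $h$.
\end{enumerate}
\end{definition}
Condition (i) is a form of precision: the heap determines the footprint and
the applicable clause. The specifications of the iterator in
Example~\ref{ex:it} satisfy both conditions.

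\begin{theorem}[Soundness and relative completeness]\label{thm:main}
For a behavioural judgement $J$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\vdash J$;
\item[(2)] for $\lambda=\omega_1$ and every library, $J$ is valid;
\item[(3)] for $\lambda=\omega_1$ and every library, $J$ holds in the world
$\emp$;
\item[(4)] $J$ is certified.
\end{enumerate}
If $J$ is tight, they are also equivalent to:
\begin{enumerate}
\item[(5)] for $\lambda=\omega$ and every ordinary library, $J$ holds in the
world $\emp$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:sound}, (1) implies (2) and (5). Clearly (2) implies (3).
The remaining implications are Propositions~\ref{prop:cert}
and~\ref{prop:deriv}.

\subsection{Reflecting specifications in the logic}
Code each of the syntactic classes above bijectively by $\mathbb Z$,
effectively in the operators of $J$. Inside assertions, integer variables
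named $a,b$ stand for closed behavioural assertions, $\sigma$ for closed
specifications, $g$ for values, $s$ for heaps and $K$ for continuations.

Substitution, $\Cl$, $\Gen$ and $\nxt$ are arithmetical in the operators of
$J$. Hence expressions such as $s(i)$, $\kappa_\sigma$ and $a\otimes b$ are
terms, made total by default values, and statements such as $s\in\Gen(a)$ are
guards. We write $\mathit{num}(i)$ for the code of the value $i$. If $A$ has
free integer variables, $\gn A$ is the term that computes the code of the
corresponding closed instance, and likewise for specifications.

For relations $Y(k,g)$ and $Z(k,\sigma)$ define
\begin{align*}
\Rep_Y(s)&\equiv\langle i\in\mathrm{dom}\,s\mapsto Y(\_,s(i))\rangle,\\
\hat Z(k,g)&\equiv(\exists i.\ g=\mathit{num}(i)\wedge k=i)\vee
 (\exists\sigma.\ g=\kappa_\sigma\wedge Z(k,\sigma)),\\
\Sat_Z(a)&\equiv\exists s.\ s\in\Gen(a)\wedge\Rep_{\hat Z}(s),\\
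H&\equiv\mu Z(k,\sigma).\ \forall a,b.\ (a,b)\in\Cl(\sigma)\imp
 \tr{\Sat_Z(a)}k{\Sat_Z(b)},
\end{align*}
and write $\Sat$ for $\Sat_H$. The assertion $H(k,\sigma)$ is pure. For pure
$Y$, \rn{Base} gives
\begin{equation}\label{eq:split}
\vdash\ \Rep_Y(s_1)*\Rep_Y(s_2)\ \eqv\
(s_1,s_2\text{ disjoint})\wedge\Rep_Y(s_1\cdot s_2).
\end{equation}
In particular $\vdash\Sat(a*b)\eqv\Sat(a)*\Sat(b)$.

\begin{lemma}[Invariant extension]\label{lem:tensor}
Let $u$ be a term with $\vdash R\eqv\Sat(u)$. Then, for fresh $k,\sigma,a$,
\[
\vdash H(k,\sigma)\otimes R\eqv H(k,\sigma\otimes u)\qquad\text{and}\qquad
\vdash\Sat(a)\otimes R\eqv\Sat(a\otimes u).
\]
\end{lemma}
\begin{proof}
Put $Z_1(k,\sigma)\equiv H(k,\sigma)\otimes R$ and
$Z_2(k,\sigma)\equiv H(k,\sigma\otimes u)$. The distribution axioms give
$\Sat(a)\otimes R\eqv\Sat_{Z_1}(a)$. By the definition of $\Gen$, \rn{Base}
gives $\Sat(a\otimes u)\eqv\Sat_{Z_2}(a)$. Both $Z_1$ and $Z_2$ solve
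\[
Z(k,\sigma)\eqv\forall a,b.\ (a,b)\in\Cl(\sigma)\imp
\tr{\Sat_Z(a)*R}k{\Sat_Z(b)*R}.
\]
For $Z_1$, unfold $H$ and distribute. For $Z_2$, unfold $H$ and use the
definition of $\Cl(\sigma\otimes u)$ together with
$\Sat((a\otimes u)*u)\eqv\Sat_{Z_2}(a)*R$. Now \rn{RUnique} gives
$Z_1\eqv Z_2$, and both claims follow.
\end{proof}

\begin{lemma}[Reflection]\label{lem:refl}
For behavioural assertions $A$ and specifications $S'$ over the operators of
$J$, without free relation variables, $\vdash A\eqv\Sat(\gn A)$ and
$\vdash S'[k]\eqv H(k,\gn{S'})$.
\end{lemma}
\begin{proof}
We generalise to allow free relation variables. Let $\delta$ map each of them
to a parametrised behavioural assertion that has none. Write $A\delta$ for the
substitution instance, and $A^\delta$ for $A$ with each free $X(\vec t\,)$
replaced by $\Sat(\gn{\delta(X)(\vec t\,)})$. We prove
\[
\vdash A^\delta\eqv\Sat(\gn{A\delta}),\qquad
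\vdash S'^{\,\delta}[k]\eqv H(k,\gn{S'\delta})
\]
for all $\delta$, by simultaneous structural induction.

The case of a relation variable holds by definition. For
$\langle\cdots\rangle$, guards, $\vee$, $\exists$ and $*$, rewrite the
immediate subphrases by the induction hypothesis. What remains is an instance
of \rn{Base}, with a placeholder for $H$, that restates the relevant clause of
$\Gen$. For triples, $\wedge$ and $\forall$, unfold $H$ and use the induction
hypothesis and the relevant clause of $\Cl$. Both cases for $\otimes$ follow
from Lemma~\ref{lem:tensor}, whose assumption is the induction hypothesis for
the right argument.

It remains to treat $M=\mu X(\vec\imath\,).A$. Let $\delta'$ extend $\delta$
by $X\mapsto M\delta$, and put
$N(\vec\imath\,)\equiv\Sat(\gn{M\delta(\vec\imath\,)})$. The assertion
$A\delta'$ is the unfolding of $M\delta(\vec\imath\,)$, so the two have the
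same generic heaps. With the induction hypothesis we get
\[
\vdash\ N(\vec\imath\,)\eqv\Sat(\gn{A\delta'})\eqv A^{\delta'},
\qquad\text{where }A^{\delta'}=A^\delta[X:=N].
\]
So $N$ solves the contractive equation defining $M^\delta$, and \rn{RUnique}
applies.
\end{proof}

\subsection{From validity to certificates}
In this subsection denotations are taken in the world $\emp$. For a given
library, let $T_\alpha$ be the set of pairs $(v,\sigma)$ such that $\sigma[v]$
is true at level $\alpha$. These sets decrease with $\alpha$.
Lemma~\ref{lem:refl} and soundness give
\begin{align}
h\in\den A_\alpha\ &\text{ iff }\ h\models_{T_\alpha}A,\label{eq:semA}\\
(v,\sigma)\in T_\alpha\ &\text{ iff }\ \tr AvB\text{ is true at level }\alpha
\text{ for all }(A,B)\in\Cl(\sigma).\label{eq:semS}
\end{align}

\begin{prop}\label{prop:cert}
In Theorem~\ref{thm:main}, (3) implies (4). If $J$ is tight, (5) implies (4).
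\end{prop}
\begin{proof}
Take $\lambda=\omega_1$ for the first claim and $\lambda=\omega$ for the
second. We define a library. For $\sigma\notin\mathcal S$ let
$L_{f_\sigma}(q)=\emptyset$. For $\sigma\in\mathcal S$ let
\[
L_{f_\sigma}(q)_\alpha=\{h_1\cdot h_2\mid\exists(A,B)\in\Cl(\sigma).\
h_1\models_{T_\alpha}A\text{ and }\Gen(B)*\{h_2\}\subseteq q_\alpha\}.
\]
Here $T_\alpha$ refers to $L$ itself. By Lemma~\ref{lem:wd} it depends only on
the levels $<\alpha$ of $L$, so this is a recursion on $\alpha$. Since
$T_\alpha$ and $q_\alpha$ decrease, each $L_{f_\sigma}$ is a transformer.

In the tight case $L$ is ordinary. Let $\sigma\in\mathcal S$ and consider a
heap $h$. If there is no $(A,B,s)$ as in (i), put $\mathit{ft}(h)=0$.
Otherwise the unique such triple determines a splitting $h=h_1\cdot h_2$ with
$\mathrm{dom}\,h_1=\mathrm{dom}\,s$. Put $\mathit{out}(h)=\Gen(B)*\{h_2\}$,
and let $\mathit{ft}(h)$ be the least $n$ with $h_1\not\preceq_{T_n}s$, or
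$\infty$ if there is none. For $\sigma\notin\mathcal S$ take $\mathit{ft}=0$.
In both cases, therefore, $J$ holds for $L$ in the world $\emp$.

We claim that
\begin{equation}\label{eq:gen}
(\kappa_\sigma,\sigma)\in T_\alpha\qquad
\text{for all }\sigma\in\mathcal S\text{ and }\alpha<\lambda .
\end{equation}
Use induction on $\alpha$ and~\eqref{eq:semS}. Let $(A,B)\in\Cl(\sigma)$,
$\beta<\alpha$ and $r\in\UU$, and let $h_1\in\den A_\beta$ and
$h_2\in r_\beta$ be disjoint. The induction hypothesis and~\eqref{eq:semA}
give $\Gen(B)\subseteq\den B_\beta$. Hence
$\Gen(B)*\{h_2\}\subseteq(\den B*r)_\beta$. Also $h_1\models_{T_\beta}A$, so
$h_1\cdot h_2\in L_{f_\sigma}(\den B*r)_\beta$. This proves~\eqref{eq:gen}.

Let $T$ consist of the pairs $(g,\sigma)$ with $\sigma\in\mathcal S$ that lie
in every $T_\alpha$. Let $G$ consist of the pairs $(\vec C\,B,s)$ such that
$B$ is the postcondition of a clause of a member of $\mathcal S$, and
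$s\in\WP(\vec C,\den B)_\alpha$ for every $\alpha$. By~\eqref{eq:gen}, the
values $\kappa_{\sigma_j}$ satisfy the hypotheses of $J$ at all levels. So $T$
contains all generic instances of $J$.

We check that $(T,G)$ is a certificate. For (C1), \eqref{eq:semA}
and~\eqref{eq:gen} put $s$ in every level of $\den A$. Apply~\eqref{eq:semS}
at each level $\alpha+1$ with the frame $\emp$. Condition (C3) follows from
the definition of $\WP$, again using level $\alpha+1$ in the case of
$\kw{eval}$.

The other two conditions need an exchange of quantifiers. Suppose that each
level has a witness in a set $W$, and that a witness for one level also serves
for all lower levels. If $W$ is countable and $\lambda=\omega_1$, or $W$ is
finite and $\lambda=\omega$, then a single witness serves for all levels.
Otherwise, the levels at which the witnesses first fail would have a supremum
below $\lambda$, and that level would have no witness.

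For (C2), equation~\eqref{eq:semA} gives, for each $\alpha$, some
$s'\in\Gen(B)$ with $s\preceq_{T_\alpha}s'$. There are countably many
candidates, and finitely many in the tight case by (ii). So one $s'$ serves
for all $\alpha$. The specifications occurring in it belong to $\mathcal S$,
and hence $s\preceq_Ts'$.

For (C4), let $(f_\sigma\vec C\,B_0,s)\in G$ and $q=\WP(\vec C,\den{B_0})$.
Then $s\in L_{f_\sigma}(q)_\alpha$ for all $\alpha$, which forces
$\sigma\in\mathcal S$. For each $\alpha$ there are $(A,B)\in\Cl(\sigma)$ and
$s'\in\Gen(A)$ such that
\[
s_1\preceq_{T_\alpha}s'\qquad\text{and}\qquad\Gen(B)*\{s_2\}\subseteq q_\alpha,
\]
where $s=s_1\cdot s_2$ is split along $\mathrm{dom}\,s'$. There are countably
many candidates $(A,B,s')$, and at most one in the tight case by (i). A
candidate that serves for all $\alpha$ establishes (C4).
\end{proof}

\subsection{From certificates to derivations}
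Certificates are closed under unions, so there is a greatest one. From now on
$(T,G)$ denotes this certificate. A pair belongs to it exactly when it belongs
to some certificate, which is a statement of second-order arithmetic. Thus
$(g,\sigma)\in T$, $(K,s)\in G$ and $s\models_Ta$ are guards, and (C1)--(C4)
are available through \rn{Base}.

For $g=\q C$, let $gK$ denote the continuation $C\,K$. Define
\begin{align*}
\Conf_Y(K)&\equiv\exists s.\ (K,s)\in G\wedge\Rep_Y(s),\\
V&\equiv\mu Y(k,g).\ (\exists i.\ g=\mathit{num}(i)\wedge k=i)\\
&\qquad\qquad\quad{}\vee
\bigl(g\text{ is a quote}\wedge\forall K.\,\tr{\Conf_Y(gK)}k{\Conf_Y(K)}\bigr).
\end{align*}
Write $\Conf$ and $\Rep$ for $\Conf_V$ and $\Rep_V$. The pure assertion
$V(k,g)$ says that the actual value $k$ can stand in for the value coded by
$g$. By Lemma~\ref{lem:guard}, it provably implies that these two values are
the same integer or are both quotes.

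\begin{lemma}[Programs]\label{lem:prog}
Let $e$ and $C$ be programs over the operators of $J$, with free value
variables among $\vec x$, and put $\Gamma\equiv\bigwedge_jV(x_j,g_j)$. Let
$\bar e$ and $\bar C$ be the terms that code the closed instances in which
$x_j$ is replaced by the value coded by $g_j$, and each integer variable by
its numeral. Then
\[
\vdash\Gamma\imp V(e,\bar e)\qquad\text{and}\qquad
\vdash\tr{\Gamma\wedge\Conf(\bar CK)}{\q C}{\Conf(K)}.
\]
\end{lemma}
We keep $\Gamma$ inside the precondition because \rn{In} is not available.

\begin{proof}
We use simultaneous induction on expressions and commands. Variables and
numerals are immediate. For an operator application, the induction hypothesis
shows that each argument and its coded counterpart are the same integer or are
both read as $0$. The results therefore agree. For $\q C$, apply \rn{Out} to
the induction hypothesis for $C$, generalise over $K$, and fold $V$.

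For a command $C$, let $s$ be fresh and put
$\Delta\equiv\Gamma\wedge(\bar CK,s)\in G$. By \rn{ExistAux} it is enough to
derive
\[
\tr{\Delta\wedge\Rep(s)}{\q C}{\Conf(K)}.
\]
In each case, (C3) supplies the absence of faults and the membership of the
successors in $G$.

\begin{itemize}
\item For $\kw{skip}$, the precondition implies $\Conf(K)$. Use \rn{Skip}.

\item For $D_1;D_2$, the precondition implies
$\Gamma\wedge\Conf(\bar D_1\bar D_2K)$. Use the induction hypothesis for $D_1$
with continuation $\bar D_2K$, and retain $\Gamma$ by \rn{Invariance}.
Conclude by the induction hypothesis for $D_2$ and \rn{Seq}.

\item For a conditional, use \rn{Disj} to separate the case that one of the
compared expressions is code. That case is covered by \rn{IfCode}. Otherwise
both are integers, and by the induction hypothesis they equal their coded
counterparts. Each outcome of the test then gives
$\Gamma\wedge\Conf(\bar DK)$ for the selected branch $D$. Use the induction
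hypothesis and \rn{If}.

\item For $\kw{let}\ x{=}\kw{new}(e_0,\dots,e_m)\ \kw{in}\ D$, consider
\[
(\Delta\wedge\Rep(s))*x\mapsto e_0*\dots*x{+}m\mapsto e_m .
\]
This implies that $x$ is an integer $i$ at which a block disjoint from $s$
begins. Since $\Gamma\imp V(e_j,\bar e_j)$, it also implies
$\Rep(s\cdot\{i{+}j\mapsto\bar e_j\}_{j\le m})$. Taking $g=\mathit{num}(i)$,
we obtain $\exists g.\ \Gamma\wedge V(x,g)\wedge\Conf(\bar DK)$, where $g$ is
the code associated with $x$ in $\bar D$. Use the induction hypothesis for
$D$, \rn{ExistAux} and \rn{New}.
\end{itemize}

The remaining commands access a cell $e$. Let $\ell$ be the term for the
integer coded by $\bar e$. By (C3) and the induction hypothesis for $e$,
$\Delta$ implies $e=\ell$ and $\ell\in\mathrm{dom}\,s$. Put
$R[k]\equiv\Delta\wedge V(k,s(\ell))$. Then~\eqref{eq:split} gives
\begin{equation}\label{eq:cell}
\vdash\ \Delta\wedge\Rep(s)\ \eqv\ \Rep(s\setminus\ell)*e\mapsto R[\_].
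\end{equation}

\begin{itemize}
\item For $[e]{:=}e_0$ and $\kw{free}\ e$, apply \rn{Update} and \rn{Free}
with $P\equiv\Delta\wedge\Rep(s\setminus\ell)$. The postconditions imply
$\Delta\wedge\Rep(s[\ell\mapsto\bar e_0])$ and
$\Delta\wedge\Rep(s\setminus\ell)$ respectively, the first because
$\Gamma\imp V(e_0,\bar e_0)$. Each of these implies $\Conf(K)$.

\item For $\kw{let}\ x{=}[e]\ \kw{in}\ D$, put
$P\equiv R[x]\wedge\Rep(s\setminus\ell)$. By~\eqref{eq:cell}, the precondition
is equivalent to $\exists x.\,P*e\mapsto x$. Moreover, $P*e\mapsto x$ implies
$\Gamma\wedge V(x,g)\wedge\Conf(\bar DK)$ with $s(\ell)$ substituted for $g$.
Use this instance of the induction hypothesis for $D$, and \rn{Deref}.

\item For $\kw{eval}\,[e]$, $\Delta$ implies that $s(\ell)$ is a quote and
that $(s(\ell)K,s)\in G$. Unfolding $V$ gives
\[
\vdash R[k]\imp\tr{\Conf(s(\ell)K)}k{\Conf(K)}.
\]
By~\eqref{eq:cell}, $\Rep(s\setminus\ell)*e\mapsto R[\_]$ implies
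$\Conf(s(\ell)K)$. So \rn{Conseq} yields the premise of \rn{Eval}. Its
conclusion is the required triple, again by~\eqref{eq:cell}.\qedhere
\end{itemize}
\end{proof}

It remains to connect $V$ with specifications. The two implications that we
need depend on each other, because triples are nested.

\begin{lemma}[Transfer]\label{lem:transfer}
The following pure assertion $\Phi$ is derivable:
\[
\bigl(\forall k,\sigma.\ H(k,\sigma)\imp V(k,\kappa_\sigma)\bigr)\wedge
\bigl(\forall k,g,\sigma.\ V(k,g)\wedge(g,\sigma)\in T\imp H(k,\sigma)\bigr).
\]
\end{lemma}
\begin{proof}
Applying the two conjuncts of $\Phi$ cell by cell gives
\begin{align}
&\vdash\ \Phi\wedge\Sat(a)\imp\exists s.\ s\in\Gen(a)\wedge\Rep(s),
 \label{eq:e1}\\
&\vdash\ \Phi\wedge\Rep(s)\wedge(s\models_Ta)\imp\Sat(a).\label{eq:e2}
\end{align}
We first derive versions of the two implications in which $\Phi$ is assumed in
the precondition:
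\begin{align}
&\vdash\ H(k,\sigma)\imp\tr{\Phi\wedge\Conf(f_\sigma K)}k{\Conf(K)},
 \label{eq:t1}\\
&\vdash\ V(k,g)\wedge(g,\sigma)\in T\wedge(a,b)\in\Cl(\sigma)\imp
 \tr{\Phi\wedge\Sat(a)}k{\Sat(b)}.\label{eq:t2}
\end{align}

For~\eqref{eq:t1}, let the guard $\theta$ state that $(a,b)\in\Cl(\sigma)$ and
that $(K,s')\in G$ for all $s'\in\Gen(b)*\{s_2\}$. Since $\Cl(\sigma)$ is
nonempty, $H(k,\sigma)$ implies $\code(k)$. By Lemma~\ref{lem:guard} it
therefore implies $\tr{\theta\wedge\Sat(a)}k{\Sat(b)}$. Apply \rn{$*$-Frame}
with $\Rep(s_2)$, then \rn{Invariance} with $\theta\wedge\Phi$, and then
\rn{ExistAux}. This shows that $H(k,\sigma)$ implies
\[
\tr{\exists a,b,s_2.\ \theta\wedge\Phi\wedge(\Sat(a)*\Rep(s_2))}{k}
{\exists a,b,s_2.\ \theta\wedge\Phi\wedge(\Sat(b)*\Rep(s_2))}.
\]
The precondition follows from $\Phi\wedge\Conf(f_\sigma K)$ by (C4),
\eqref{eq:split} and~\eqref{eq:e2}. The postcondition implies $\Conf(K)$
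by~\eqref{eq:e1}, \eqref{eq:split} and $\theta$. This proves~\eqref{eq:t1}.

For~\eqref{eq:t2}, let the guard $\theta'$ state that $(g,\sigma)\in T$ and
$(a,b)\in\Cl(\sigma)$. It implies that $g$ is a quote. Unfold $V$, take for
$K$ the continuation consisting of $b$ alone, and apply \rn{Invariance}:
\[
\vdash V(k,g)\wedge\theta'\imp
\tr{\Phi\wedge\Conf(g\,b)}k{\Phi\wedge\Conf(b)}.
\]
The precondition follows from $\theta'\wedge\Phi\wedge\Sat(a)$
by~\eqref{eq:e1} and (C1). The postcondition implies $\Sat(b)$ by (C2)
and~\eqref{eq:e2}. Apply \rn{Conseq}, and remove $\theta'$ from the
precondition by Lemma~\ref{lem:guard}. This proves~\eqref{eq:t2}.

To discharge $\Phi$, consider
\begin{align*}
F[X]\equiv{}&\bigl(\forall k,K,K'.\
 \tr{X\wedge\Conf(K')}k{\Conf(K)}\imp\tr{\Conf(K')}k{\Conf(K)}\bigr)\\
{}\wedge{}&\bigl(\forall k,a,b.\
 \tr{X\wedge\Sat(a)}k{\Sat(b)}\imp\tr{\Sat(a)}k{\Sat(b)}\bigr).
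\end{align*}
This is contractive in $X$, and $\vdash F[\true]$ by \rn{Conseq}. Under the
assumption $F[\Phi]$, we can delete $\Phi$ from the preconditions
in~\eqref{eq:t1} and~\eqref{eq:t2}. Folding $V$ and $H$ then gives the two
conjuncts of $\Phi$. Thus $\vdash F[\Phi]\imp\Phi$, and Lemma~\ref{lem:lob}
applies.
\end{proof}

\begin{prop}\label{prop:deriv}
If $J$ is certified, then $\vdash J$.
\end{prop}
\begin{proof}
We reason in the logic from the hypotheses $S_j[x_j]$. Lemma~\ref{lem:refl}
gives $H(x_j,\gn{S_j})$, and Lemma~\ref{lem:transfer} gives
$V(x_j,\kappa_{\gn{S_j}})$. Lemma~\ref{lem:prog}, with $\kappa_{\gn{S_j}}$ for
$g_j$, yields $V(e,\bar e)$. For all values of the integer variables,
$(\bar e,\gn S)$ codes a generic instance of $J$. Hence \rn{Base} proves
$(\bar e,\gn S)\in T$. Lemma~\ref{lem:transfer} now gives $H(e,\gn S)$, and
Lemma~\ref{lem:refl} gives $S[e]$.
\end{proof}

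This completes the proof of Theorem~\ref{thm:main}.

\section{Scope of the Completeness Theorem}\label{sec:limits}

\subsection{Closed programs}
Call a behavioural assertion \emph{first-order} if it contains no
specification. Every definable set of integer-valued heaps is described by
such an assertion. For these assertions the theorem can be stated without
worlds, indices or libraries. The program is still free to create, store and
run code.

\begin{cor}
Let $C$ be a closed program, and let $A,B$ be closed and first-order. Then
$\vdash\tr A{\q C}B$ if and only if no execution of $C$ from a heap in $A$
faults, and every terminating one ends in $B$.
\end{cor}
\begin{proof}
Here $\Gen(A)$ and $\Gen(B)$ are the sets of heaps that $A$ and $B$ describe,
and no foreign name arises during execution. Conditions (C1)--(C3) therefore
imply the operational property. Conversely, given that property, let
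$T=\{(\q C,\tr A\_B)\}$, and let $G$ consist of the pairs reachable from some
$(C\,B,s)$ with $s\in\Gen(A)$. This is a certificate.
\end{proof}

\subsection{Strength of the oracle and of the indices}
We use two facts from recursion theory~\cite[Ch.~16]{Rogers}. By Kleene's
normal form, there is a computable relation $E$ on $\mathbb Z$ for which the
set of starting points of infinite $E$-paths is $\Sigma^1_1$-complete. Also, a
set that is recursively enumerable in true first-order arithmetic is
hyperarithmetical, and hence not $\Sigma^1_1$-complete.

\begin{prop}\label{prop:sigma}
Fix a finite set of computable operators that includes the characteristic
function of $E$. The behavioural judgements over these operators that satisfy
(1)--(4) form a $\Sigma^1_1$-complete set. Consequently, no effective proof
system with an oracle for first-order arithmetic derives exactly these
judgements. Moreover, some underivable behavioural judgement is valid for
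$\lambda=\omega$ and every library.
\end{prop}
\begin{proof}
Conditions (C1)--(C4) are arithmetical in $(T,G)$, so being certified is
$\Sigma^1_1$. For hardness, define
\begin{align*}
U&\equiv\mu X.\ 1\mapsto\tr\emp\_X, &\sigma&\equiv\tr\emp\_U,\\
W&\equiv\mu X(i).\ 1\mapsto\tr\emp\_{\exists j.\,E(i,j)\wedge X(j)},
 &\sigma_n&\equiv\tr\emp\_{B_n},
\end{align*}
where $B_n\equiv\exists j.\,E(n,j)\wedge W(j)$. Let $J_n$ be
$\sigma[x]\imp\sigma_n[x]$.

Suppose a certificate has $(\kappa_\sigma,\sigma_n)\in T$. By (C1) and (C4),
$G$ contains $(f_\sigma B_n,\emptyset)$ and
$(B_n,\{1\mapsto\kappa_\sigma\})$. By (C2),
$(\kappa_\sigma,\sigma_{n'})\in T$ for some $n'$ with $E(n,n')$. Repeating
this produces an infinite path. Conversely, these pairs, taken along an
infinite path, form a certificate. So $J_n$ is certified exactly when an
infinite path starts at $n$.

Now let $\lambda=\omega$, and fix a library and a world. We show by induction
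on $m$ that $J_n$ is true at level $m$ whenever a path of length $m$ starts at
$n$. At level $0$ both sides say that $x$ is code. For level $m+1$, apply the
induction hypothesis to the next node of the path. It gives
$\den U\subseteq_m\den{B_n}$, which suffices because the triples inspect only
levels $\le m$.

Thus $J_n$ is valid if paths of every finite length start at $n$. This
condition is arithmetical, so it holds for some $n$ at which no infinite path
starts.
\end{proof}

\subsection{Tightness and quoted code}
The judgements $J_n$ satisfy condition (i) of tightness. Hence (ii) cannot be
dropped from the last part of Theorem~\ref{thm:main}. Nor can (i), as the
judgement
\[
\tr\emp x{2\mapsto0}\wedge\tr\emp x{2\mapsto1}\imp\tr\emp x\false
\]
shows. It holds for every ordinary library, because $\WP(C,-)$ then preserves
binary intersections, by induction on its definition. It is not certified,
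because either choice of clause in (C4) contradicts (C2). Deriving it would
call for a conjunction rule, which in general conflicts with higher-order
frame rules~\cite{OYR,SBRY}. This is why general libraries include angelic
choice.

Finally, some restriction on assertions is necessary.

\begin{prop}
The assertion
$\tr\true{\q{\kw{skip}}}\false\imp\tr\true{\q{\kw{free}\ 0}}\false$ is valid
for either $\lambda$ and every library, but it is not derivable.
\end{prop}
\begin{proof}
Each triple is true at level $\alpha$ exactly when $(\Heap*I*r)_\beta$ is
empty for all $\beta<\alpha$ and all $r$. This gives validity. The proof of
Theorem~\ref{thm:sound} still applies if $\kw{skip}$ is redefined to have no
successors. The first triple is then valid, while the second fails at level
$1$ in the world $\emp$.
\end{proof}

\section{Conclusion}

With pure triples and two axioms about code, the rules of~\cite{SBRY} prove
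exactly the valid behavioural judgements. No further rule that is sound in our
model can prove another one. In particular, \rn{Eval} suffices for recursion
through the store, and \rn{RUnique} supplies all the induction needed to
compare recursive specifications. We have not treated auxiliary variables that
range over code, nor the anti-frame rule.

The closest earlier theorems are those of Honda, Berger and
Yoshida~\cite{HBY,YHB}, for typed higher-order languages. They compute a
characteristic formula for each program, and reduce the validity of a
specification to an entailment that involves evaluation formulae, their
counterpart of nested triples. In Theorem~\ref{thm:main}, entailments between
higher-order specifications are among the statements that the rules must
derive.

For Iris, Hostert et al.~\cite{Hostert} derive weakest preconditions from the
operational safety of closed programs. Zhang, Gregersen and
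Tassarotti~\cite{ZGT} derive logically atomic specifications from
linearizability. Those results cover concurrency, which ours does not, and
they use the ghost state and invariants of Iris. Like our assertion $\Conf$,
their invariants track an execution that is known to be good. Our theorem
instead starts from the validity of an arbitrary behavioural specification of
an open program. Reus and Streicher~\cite{RS} also need a data theory beyond
first-order arithmetic, in their completeness theorem for the Scott model of
an extension of LCF.

Several ingredients of the proof have precedents. The assertion $\Conf$ is in
the tradition of Gorelick's most general formulas~\cite{Gorelick}. Unno,
Terauchi and Kobayashi~\cite{UTK} obtain relative completeness for functional
programs by attaching integer codes to closures. The procedures $f_\sigma$ are
versions of specification statements~\cite{Morgan} and of the greatest
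relations of~\cite{OYR}, and running programs on them resembles symbolic
execution with contracts~\cite{THVH}. Logical relations are defined inside a
logic with guarded recursion in~\cite{DAB}, and the two halves of
Lemma~\ref{lem:transfer} follow the pattern of normalisation by
evaluation~\cite{BS}. Transfinite indices appear in~\cite{BBS}, and our
exchange of quantifiers is the existential property of~\cite{Spies}.

\end{document}
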